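\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the coverage of\\ empirical Bayes credible balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Szab\'o, van der Vaart and van Zanten
that inflated empirical Bayes credible balls cover polished tail sequences in
the inverse white noise model. The proof does not locate the estimated
regularity and needs no empirical process theory. On one event, which depends
on the noise alone, the polished tail condition bounds the estimation error by
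a residual sum of squares, and the first-order condition for the marginal
likelihood bounds that sum. The argument allows regularities up to any
$A_n=o(\log n)$. A few additional lines reduce the inflation factor from
exponential in $A_n$ to a multiple of $\sqrt{1+A_n}$.
\end{abstract}

\section{Introduction}

A set of high posterior probability is the usual Bayesian report of
uncertainty. When the parameter is infinite-dimensional, such a set may miss
the true parameter with probability close to one, as shown by Cox (1993) and
Freedman (1999). For Gaussian priors of fixed regularity, Knapik, van der Vaart
and van Zanten (2011) found that the outcome is decided by whether the prior is
rougher or smoother than the truth. Choosing the regularity by maximum marginal
likelihood gives nearly optimal contraction rates [Knapik et al.\ (2016)].
However, sets of adaptive size cannot cover all parameters [Low (1997), Robins
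and van der Vaart (2006)], so some parameters must be excluded, as in the work
of Gin\'e and Nickl (2010) and Bull (2012) on self-similar functions.

Szab\'o, van der Vaart and van Zanten (2015a), hereafter SVZ, introduced the
polished tail condition for this purpose. Their main result, Theorem~3.6, says
that inflated empirical Bayes credible balls cover the parameters satisfying
this condition, uniformly and with probability tending to one. Their proof has
three stages. First, the estimated regularity $\hat\alpha_n$ is trapped between
two deterministic numbers that depend on the truth. This takes two chaining
arguments and variance estimates from Knapik et al.\ (2016). Second, the
convergence rates at these two numbers are shown to be comparable. Third, bias,
stochastic error and radius are bounded uniformly over the interval between
them.

In this paper we prove the theorem without the first two stages. We use a
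single property of $\hat\alpha_n$: unless it is zero, the derivative of the
marginal log-likelihood at $\hat\alpha_n$ is nonnegative. Written in terms of
the residuals of the posterior mean, this property says that the residuals are
small up to a multiple of the effective dimension. Small residuals give a small
error on those coordinates, and the polished tail condition takes care of the
remaining ones. Both steps are deterministic, so they can be carried out at the
random point $\hat\alpha_n$, wherever it lies. The only probabilistic tools are
the law of large numbers and the almost sure convergence of a series of
independent centered variables with summable variances.

Section~\ref{sec:model} recalls the model and Section~\ref{sec:main} states the
theorem, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:sqrt},
which is not needed for the theorem, improves the inflation factor. Two routine
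facts are verified in Section~\ref{sec:lemmas}, and Section~\ref{sec:remarks}
lists some by-products.

We end the introduction with related work. The hierarchical Bayes version of
the theorem in Szab\'o, van der Vaart and van Zanten (2015b) builds on the
localization described above. Sniekers and van der Vaart (2015) tune the scale
of a Gaussian prior in regression, and relate their estimator to the crossing
point of two deterministic functions. Coverage under polished tail or weaker
conditions has been obtained for other priors by Belitser (2017), Rousseau and
Szab\'o (2020) and Hadji and Szab\'o (2021). These results concern different
procedures, and we know of no earlier proof of the theorem of SVZ that avoids
localization.

Several of our ingredients are borrowed. The derivative of the likelihood and
the effective dimension are the basic objects in Knapik et al.\ (2016) and SVZ.
From the bias bound of SVZ we take the use of the polished tail condition at
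the effective dimension, and the removal of logarithmic weights by monotonicity
of $(\log x)/x$. Controlling an error through residuals is the idea of the
discrepancy principle of Morozov (1968), studied under white noise by
Blanchard, Hoffmann and Rei\ss{} (2018) and Jahn (2022). Jahn also argues
deterministically on an event that controls all long partial sums of the
squared noise. Our contribution is to show that the marginal likelihood
estimator obeys a residual bound of this kind, and that this bound suffices for
coverage.

\subsection{Notation}
We write $\|\cdot\|$ for the norm of $\ell^2$. Sums over $i$ run over the
positive integers in the indicated range, whose endpoints need not be integers.
The relation $a\lesssim b$ means that $a\le Kb$ for a constant $K$ that depends
only on the numbers $C$, $p$, $L_0$ and $\rho$ in (\ref{eq:model}) and
(\ref{eq:pt}). In particular, $K$ does not depend on $n$, $\alpha$, $A$ or
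$\theta_0$.

\section{The model and the empirical Bayes procedure}\label{sec:model}

The setting is that of SVZ. We observe
\begin{equation}\label{eq:model}
X_i=\kappa_i\theta_{0,i}+n^{-1/2}Z_i,\quad i\ge1,
\qquad\text{where}\quad c_i:=\kappa_i^2i^{2p}\in[C^{-2},C^2].
\end{equation}
Here $\theta_0\in\ell^2$ is unknown, the $\kappa_i$ are known, $p\ge0$ and
$C\ge1$ are fixed, and the $Z_i$ are independent standard normal variables. The
prior of regularity $\alpha$ is
$\Pi_\alpha=\bigotimes_i\mathcal N(0,i^{-1-2\alpha})$. Set
\[
\sigma_i=\frac1{\sqrt n\,\kappa_i},\qquad
Y_i=\sqrt n\,X_i=\frac{\theta_{0,i}}{\sigma_i}+Z_i,\qquad
\lambda_i=\frac{n\kappa_i^2}{i^{1+2\alpha}},\qquad
w_i=\frac{\lambda_i}{1+\lambda_i}.
\]
In this notation the posterior distribution and the marginal log-likelihood are
\begin{equation}\label{eq:post}
\Pi_\alpha(\cdot\mid X)=\bigotimes_i\mathcal N(\sigma_iw_iY_i,\ \sigma_i^2w_i),
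\qquad
\ell_n(\alpha)=\frac12\sum_i\bigl(w_iY_i^2-\log(1+\lambda_i)\bigr).
\end{equation}
The empirical Bayes estimator $\hat\alpha_n$ is any maximizer of $\ell_n$ over
$[0,A]$, where $A=A_n$ may depend on~$n$.

\subsection{The first coordinate}
We keep the standing assumption $\theta_{0,1}=0$ of SVZ (their Section~2.1).
Some restriction on this coordinate is necessary for uniform coverage, because
its prior does not depend on $\alpha$.

\section{Main results: Coverage of the credible balls}\label{sec:main}

Fix $\gamma\in(0,1)$. For $\alpha>0$ let $\hat\theta_{n,\alpha}$ be the
posterior mean, and let $r_{n,\gamma}(\alpha)$ be the radius of the ball around
it that has mass $1-\gamma$ under $\Pi_\alpha(\cdot\mid X)$. The credible ball
with inflation factor $L$ is
\[
\hat C_n(L)=\bigl\{\theta\in\ell^2:
\|\theta-\hat\theta_{n,\hat\alpha_n}\|\le L\,r_{n,\gamma}(\hat\alpha_n)\bigr\}.
\]
As in SVZ, $r_{n,\gamma}(0)=\infty$, so that $\hat C_n(L)=\ell^2$ when
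$\hat\alpha_n=0$.

\begin{definition}[SVZ]
Given $L_0,N_0>0$ and $\rho\ge2$, a sequence $\theta\in\ell^2$ has a
\emph{polished tail} if
\begin{equation}\label{eq:pt}
\sum_{i\ge k}\theta_i^2\le L_0\sum_{k\le i\le\rho k}\theta_i^2
\qquad\text{for all integers }k\ge N_0.
\end{equation}
The set of such sequences with $\theta_1=0$ is denoted by $\Theta_{pt}(L_0)$.
\end{definition}

\begin{theorem}\label{thm:main}
There is a constant $K=K(C,p,L_0,\rho)$ such that, whenever $A_n=o(\log n)$ and
$L_n\ge K(2\rho)^{A_n}$,
\begin{equation}\label{eq:cover}
\inf_{\theta_0\in\Theta_{pt}(L_0)}
P_{\theta_0}\bigl(\theta_0\in\hat C_n(L_n)\bigr)\to1.
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:proof}.

The theorem contains both assertions of Theorem~3.6 of SVZ. The first is that a
constant $L$ suffices when $A$ is constant. The second is that for
$A_n\le\sqrt{\log n}/(4\sqrt{\log\rho\vee e})$ a slowly varying factor suffices,
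and that one may take $L_n=O\bigl((3\rho^{3(1+2p)})^{A_n}\bigr)$. This follows
because $2\rho\le3\rho^{3(1+2p)}$, and because in this range $(2\rho)^{A_n}$ is
bounded by the slowly varying sequence $(2\rho)^{\sqrt{\log n}}$.

The exponential growth in $A_n$ can be removed at little extra cost.

\begin{proposition}\label{prop:sqrt}
There is a constant $K=K(C,p,L_0,\rho)$ such that (\ref{eq:cover}) holds
whenever $A_n=o(\log n)$ and $L_n\ge K\sqrt{1+A_n}$.
\end{proposition}

The proof is in Section~\ref{sec:sqrt}. For the largest $A_n$ allowed by SVZ,
the factor is now of order $(\log n)^{1/4}$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For real $M\ge4$ put
\[
g_i=g_i(M)=\frac{M\log i}{i\log M}.
\]
Then $g_i\ge1$ for $2\le i\le M$. For $i\ge3$ this is the monotonicity of
$(\log x)/x$ on $[e,\infty)$, and $g_2=g_4$. For $m\ge4$ let $\Omega_m$ be the
event that, for every real $M\ge m$,
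\begin{equation}\label{eq:noise}
\sum_{i\le M}Z_i^2\le2M,\qquad
\sum_{i>M}g_i^2Z_i^2\le48M,\qquad
\sup_k\Bigl|\sum_{M<i\le k}c_i(1-Z_i^2)\frac{\log i}{i}\Bigr|\le1.
\end{equation}
This event does not involve $\theta_0$, and $P(\Omega_m)\to1$ as $m\to\infty$ by
Lemma~\ref{lem:noise}. The assumption on $A_n$ gives
$m_n:=n^{1/(1+2A_n+2p)}\to\infty$. It is therefore enough to prove that
$\theta_0\in\hat C_n(L_n)$ on $\Omega_{m_n}$, for every
$\theta_0\in\Theta_{pt}(L_0)$, once $m_n$ exceeds $4$, $N_0$ and a threshold
depending on $\gamma$.

Fix such an $n$, such a $\theta_0$ and an outcome in $\Omega_{m_n}$. If
$\hat\alpha_n=0$, coverage is automatic. So let $\alpha=\hat\alpha_n>0$, write
$\hat\theta=\hat\theta_{n,\alpha}$, and set
\[
q=1+2\alpha+2p,\qquad N=n^{1/q},\qquad M=2\rho N,\qquad
\tau=(2\rho)^q,\qquad \delta^2=\frac{M^{1+2p}}{n}.
\]
Then $\lambda_i=c_i(N/i)^q$. Also $M\ge N\ge m_n$, so (\ref{eq:noise}) holds for
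this $M$. The standardized residuals and errors are
\[
R_i=\sqrt n\,(X_i-\kappa_i\hat\theta_i)=\frac{Y_i}{1+\lambda_i},\qquad
e_i=\frac{\hat\theta_i-\theta_{0,i}}{\sigma_i}=Z_i-R_i.
\]
We compare the two quantities
\[
D=\frac{\|\hat\theta-\theta_0\|}{\delta},\qquad S=\frac1M\sum_{i\le M}R_i^2,
\]
and show below that
\begin{align}
r_{n,\gamma}(\alpha)&\gtrsim\delta,\label{eq:radius}\\
D^2&\lesssim1+S,\label{eq:error}\\
S&\lesssim\tau+D.\label{eq:resid}
\end{align}
By (\ref{eq:error}), $D$ is finite. Since $\tau\ge1$, the last two inequalities
give $D^2\lesssim\tau+D$, and hence $D^2\lesssim\tau$. With (\ref{eq:radius})
this yields
\begin{equation}\label{eq:final}
\|\hat\theta-\theta_0\|\lesssim\sqrt\tau\,r_{n,\gamma}(\alpha)
\lesssim(2\rho)^{\alpha}\,r_{n,\gamma}(\alpha),
\end{equation}
which proves the theorem, because $\alpha\le A_n$.

\begin{proof}[Proof of (\ref{eq:radius})]
For $N/2<i\le N$ we have $\lambda_i\ge C^{-2}$, so the posterior variances
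satisfy $\sigma_i^2w_i\gtrsim N^{2p}/n$. There are $k\ge N/2-1$ such indices.
Thus under the posterior $\|\theta-\hat\theta\|^2\gtrsim(N^{2p}/n)\chi_k^2$, for
a chi-square variable $\chi^2_k$ with $k$ degrees of freedom. By the law of
large numbers, $P(\chi_k^2\le N/4)<1-\gamma$ once $N$ exceeds a threshold
depending only on $\gamma$. Then
$r_{n,\gamma}^2(\alpha)\gtrsim N^{1+2p}/n\gtrsim\delta^2$.
\end{proof}

\begin{proof}[Proof of (\ref{eq:error})]
The error $\hat\theta_i-\theta_{0,i}$ equals both $\sigma_i(Z_i-R_i)$ and
$\sigma_iw_iZ_i-(1-w_i)\theta_{0,i}$. Using the first form for $i\le M$ and the
second for $i>M$, we get
\[
\tfrac12\|\hat\theta-\theta_0\|^2\le
\sum_{i\le M}\sigma_i^2(Z_i^2+R_i^2)
+\sum_{i>M}\sigma_i^2w_i^2Z_i^2+\sum_{i>M}\theta_{0,i}^2 .
\]
For $i\le M$ we have $\sigma_i^2\le C^2\delta^2/M$. By (\ref{eq:noise}), the
first sum is at most $C^2\delta^2(2+S)$.

For $i>M$ we have $w_i\le\lambda_i\le C^2(M/i)^q$. Since $q-p\ge1$ and
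$M/i\le g_i$,
\[
\sigma_i^2w_i^2\le C^6\frac{\delta^2}{M}\Bigl(\frac Mi\Bigr)^{2(q-p)}
\le C^6\frac{\delta^2}{M}\,g_i^2 .
\]
By (\ref{eq:noise}), the second sum is at most $48C^6\delta^2$.

For the third sum apply (\ref{eq:pt}) with $k=\lceil N\rceil$, which satisfies
$k\ge N_0$ and $\rho k\le M$. Since
$\theta_{0,i}=\sigma_i\bigl((1+\lambda_i)R_i-Z_i\bigr)$ and $\lambda_i\le C^2$
for $i\ge N$,
\[
\sum_{i>M}\theta_{0,i}^2\le L_0\sum_{N\le i\le M}\theta_{0,i}^2
\lesssim\sum_{i\le M}\sigma_i^2(Z_i^2+R_i^2).
\]
The right side is the first sum again.
\end{proof}

\begin{proof}[Proof of (\ref{eq:resid})]
The point $\alpha>0$ maximizes $\ell_n$ over $(0,\alpha]$. Hence, by
Lemma~\ref{lem:score},
\[
0\le\ell_n'(\alpha)=\sum_i(w_i-\lambda_iR_i^2)\log i .
\]
Multiply by $\tau/\log M$, and use $w_i\le1$ for $i\le M$ and $w_i\le\lambda_i$
for $i>M$. The result is
\begin{equation}\label{eq:key}
\sum_{i\le M}u_iR_i^2\le\tau M+\sum_{i>M}u_i(1-R_i^2),\qquad
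u_i:=\frac{\tau\lambda_i\log i}{\log M}=c_i\Bigl(\frac Mi\Bigr)^{q-1}g_i .
\end{equation}
Since $\theta_{0,1}=0$, we have $R_1^2\le Z_1^2\le2M$. Since $u_i\ge C^{-2}$ for
$2\le i\le M$, the left side of (\ref{eq:key}) is at least $C^{-2}M(S-2)$.

On the right side, $R_i=Z_i-e_i$ gives $1-R_i^2\le(1-Z_i^2)+2Z_ie_i$. For $i>M$
the factors $(M/i)^{q-1}$ are decreasing and lie in $[0,1]$. Summation by parts
and the last bound in (\ref{eq:noise}) therefore give
\[
\sum_{i>M}u_i(1-Z_i^2)
=\frac M{\log M}\sum_{i>M}\Bigl(\frac Mi\Bigr)^{q-1}c_i(1-Z_i^2)\frac{\log i}i
\le\frac M{\log M}\le M.
\]
For $i>M$ we also have $u_i\le C^2g_i$ and $\sigma_i^{-2}\le C^2M/\delta^2$. The
latter implies $\sum_{i>M}e_i^2\le C^2MD^2$. By the Cauchy--Schwarz inequality
and (\ref{eq:noise}),
\[
\sum_{i>M}u_i|Z_ie_i|\le C^2(48M)^{1/2}(C^2MD^2)^{1/2}\le7C^3MD.
\]
Substituting in (\ref{eq:key}) and dividing by $M$, we obtain
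$C^{-2}(S-2)\le\tau+1+14C^3D$.
\end{proof}

\begin{remark}
If $p>0$, then $\sum_{i>M}u_i\lesssim M$, and (\ref{eq:key}) gives
$S\lesssim\tau$ at once. The last paragraph of the proof and the last bound in
(\ref{eq:noise}) are needed only for $p=0$, where $M^{-1}\sum_{i>M}u_i$ is
unbounded as $\alpha\downarrow0$.
\end{remark}

\section{Proof of Proposition \ref{prop:sqrt}}\label{sec:sqrt}

We keep the setting of Section~\ref{sec:proof} and assume in addition that
$m_n\ge2\rho$. If $q\le4+4p$, then $\tau\lesssim1$ and (\ref{eq:final})
suffices. Let $q>4+4p$. By (\ref{eq:radius}) and (\ref{eq:error}) it is enough
to show that $S\lesssim q$.

Define $\tilde q=1+2\tilde\alpha+2p$ by $M^{\tilde q}=n$. As $N<M\le N^2$, we
have $q/2\le\tilde q<q$, so that $\tilde q>2$ and $0<\tilde\alpha<\alpha$. Let
$\tilde\lambda_i=c_i(M/i)^{\tilde q}$ and $\tilde w_i\ge w_i$ be the values of
$\lambda_i$ and $w_i$ at $\tilde\alpha$. The inequality
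$\ell_n(\tilde\alpha)\le\ell_n(\alpha)$ gives
\[
\sum_i(\tilde w_i-w_i)Y_i^2\le\sum_i\log(1+\tilde\lambda_i)
\le M\int_0^\infty\log(1+C^2x^{-\tilde q})\,dx
\le M\bigl(\log(1+C^2)+\tilde q+C^2\bigr),
\]
where the integral was split at $x=1$. The terms on the left are nonnegative,
and
\[
(\tilde w_i-w_i)Y_i^2
=\tilde w_i\,(1+\lambda_i)\,(1-\lambda_i/\tilde\lambda_i)\,R_i^2 .
\]
Let $2\le i\le M$ and $t=\log i/\log M\le1$. Then $\tilde w_i\ge1/(1+C^2)$ and
$1+\lambda_i\ge C^{-2}N/i$. By concavity in $t$, also
$1-\lambda_i/\tilde\lambda_i=1-\tau^{-t}\ge t(1-1/\tau)\ge t/2$. The product of
the three factors is thus $\gtrsim g_i\ge1$. We conclude that
$M(S-2)\le\sum_{2\le i\le M}R_i^2\lesssim qM$. \qed

\section{Technical lemmas}\label{sec:lemmas}

\begin{lemma}\label{lem:noise}
$P(\Omega_m)\to1$ as $m\to\infty$.
\end{lemma}

\begin{proof}
The events $\Omega_m$ increase with $m$, so we need only show that almost
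surely (\ref{eq:noise}) holds for all large $M$. The first bound holds by the
strong law of large numbers. It implies the second: on the block
$2^jM<i\le2^{j+1}M$ we have $g_i\le(j+1)2^{-j}$, whence
\[
\sum_{i>M}g_i^2Z_i^2\le\sum_{j\ge0}(j+1)^24^{-j}\,2^{j+2}M=48M .
\]
The series $\sum_ic_i(1-Z_i^2)(\log i)/i$ has independent centered terms with
summable variances, so it converges almost surely by Kolmogorov's theorem. The
third bound follows from the Cauchy criterion.
\end{proof}

\begin{lemma}\label{lem:score}
On $\Omega_m$ the function $\ell_n$ is differentiable on $(0,\infty)$, with
\[
\ell_n'(\alpha)=\sum_i\Bigl(w_i-\frac{\lambda_iY_i^2}{(1+\lambda_i)^2}\Bigr)\log i .
\]
\end{lemma}

\begin{proof}
As $\partial\lambda_i/\partial\alpha=-2\lambda_i\log i$, this is the termwise
derivative of the series in (\ref{eq:post}). For $\alpha\ge\varepsilon>0$ the
terms of both series are bounded in absolute value by
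$nC^2i^{-1-2\varepsilon}(1+Y_i^2)(1+\log i)$. On $\Omega_m$ we have
$\sum_{i\le k}Y_i^2=O(k)$ as $k\to\infty$, so these bounds are summable, as one
sees by grouping them in dyadic blocks. Both series thus converge uniformly on
$[\varepsilon,\infty)$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proof of Theorem~\ref{thm:main} establishes (\ref{eq:final}) at every
$\alpha\in(0,A_n]$ with $\ell_n'(\alpha)\ge0$. The theorem therefore also holds
when $\hat\alpha_n$ is only a local maximizer, such as a numerical search may
return. Proposition~\ref{prop:sqrt} does use global maximality.

The distribution of the noise enters only through Lemma~\ref{lem:noise}. Both
results hence remain true for the same credible balls if the $Z_i$ are i.i.d.\
with mean zero, variance one and a finite fourth moment.

We have treated coverage only. The bounds of SVZ on the size of the balls rest
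on a lower bound for $\hat\alpha_n$, which our argument neither uses nor
provides.

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Belitser, E. (2017). On coverage and local radial rates of credible sets.
\emph{Ann. Statist.} \textbf{45} 1124--1151.

Blanchard, G., Hoffmann, M. and Rei\ss, M. (2018). Early stopping for
statistical inverse problems via truncated SVD estimation.
\emph{Electron. J. Stat.} \textbf{12} 3204--3231.

Bull, A. D. (2012). Honest adaptive confidence bands and self-similar
functions. \emph{Electron. J. Stat.} \textbf{6} 1490--1516.

Cox, D. D. (1993). An analysis of Bayesian inference for nonparametric
regression. \emph{Ann. Statist.} \textbf{21} 903--923.

Freedman, D. (1999). On the Bernstein--von Mises theorem with
infinite-dimensional parameters. \emph{Ann. Statist.} \textbf{27} 1119--1140.

Gin\'e, E. and Nickl, R. (2010). Confidence bands in density estimation.
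\emph{Ann. Statist.} \textbf{38} 1122--1170.

Hadji, A. and Szab\'o, B. (2021). Can we trust Bayesian uncertainty
quantification from Gaussian process priors with squared exponential covariance
kernel? \emph{SIAM/ASA J. Uncertain. Quantif.} \textbf{9} 185--230.

Jahn, T. (2022). A probabilistic oracle inequality and quantification of
uncertainty of a modified discrepancy principle for statistical inverse
problems. arXiv:2202.12596.

Knapik, B. T., Szab\'o, B. T., van der Vaart, A. W. and van Zanten, J. H.
(2016). Bayes procedures for adaptive inference in inverse problems for the
white noise model. \emph{Probab. Theory Related Fields} \textbf{164} 771--813.

Knapik, B. T., van der Vaart, A. W. and van Zanten, J. H. (2011). Bayesian
inverse problems with Gaussian priors. \emph{Ann. Statist.} \textbf{39}
2626--2657.

Low, M. G. (1997). On nonparametric confidence intervals.
\emph{Ann. Statist.} \textbf{25} 2547--2554.

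Morozov, V. A. (1968). The error principle in the solution of operational
equations by the regularization method. \emph{USSR Comput. Math. Math. Phys.}
\textbf{8} 63--87.

Robins, J. and van der Vaart, A. W. (2006). Adaptive nonparametric confidence
sets. \emph{Ann. Statist.} \textbf{34} 229--253.

Rousseau, J. and Szab\'o, B. (2020). Asymptotic frequentist coverage properties
of Bayesian credible sets for sieve priors. \emph{Ann. Statist.} \textbf{48}
2155--2179.

Sniekers, S. and van der Vaart, A. W. (2015). Adaptive Bayesian credible sets
in regression with a Gaussian process prior. \emph{Electron. J. Stat.}
\textbf{9} 2475--2527.

Szab\'o, B., van der Vaart, A. W. and van Zanten, J. H. (2015a). Frequentist
coverage of adaptive nonparametric Bayesian credible sets.
\emph{Ann. Statist.} \textbf{43} 1391--1428.

Szab\'o, B., van der Vaart, A. W. and van Zanten, J. H. (2015b). Rejoinder to
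discussions of ``Frequentist coverage of adaptive nonparametric Bayesian
credible sets.'' \emph{Ann. Statist.} \textbf{43} 1463--1470.

\endgroup
\end{document}
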